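\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,stmaryrd,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
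\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ru}{R^{\mathrm{u}}}
\newcommand{\Rsc}{R^{\mathrm{sc}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{An integral modularity lifting theorem for Siegel modular forms without $p$-distinguishedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral $R=\mathbb T$ theorem for Hida families of Siegel modular forms of genus two, for $p\geq5$ and adequate residual image. It holds at minimal and non-minimal level, with no genericity condition at $p$ or at the bad primes, and it extends a theorem of Deo and Palvannan on stable Yoshida lifts. Unless the residual representation has one particular degenerate shape at $p$, the Hecke algebra is free over the two-variable Iwasawa algebra, and we determine when it is Gorenstein. For that shape we construct stable Yoshida lifts whose Hecke algebra is not free, even after inverting $p$. We also show that Hida families are unique at all cohomological weights, and that this fails in weight $(2,2)$.
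\end{abstract}

\maketitle

\section{Introduction}

An $R=\mathbb T$ theorem identifies a Galois deformation ring with a Hecke algebra. Kisin's form of the Taylor--Wiles method gives such theorems in great generality, but usually only up to nilpotents or $p$-torsion. Questions about the ring structure of $\mathbb T$ need the integral statement. For $\GSp_4$ there is no duality between Hecke algebras and cusp forms, so even the freeness of Hida's Hecke algebra over the Iwasawa algebra is a question of this kind. Deo and Palvannan \cite{DP} proved both $R=\mathbb T$ and freeness at minimal level, for residual representations induced from a real quadratic field and subject to seven hypotheses. We prove $R=\mathbb T$ assuming only residual modularity and adequacy. We also show that freeness, which survives in almost all cases, is false in this generality.

Let $p\geq 5$ be a prime, $\F$ a sufficiently large finite field of characteristic $p$, and $\OO=W(\F)$. Write the cyclotomic character as $\epsilon=\omega\langle\epsilon\rangle$, with $\omega$ its Teichm\"uller part. Let $S$ be a finite set of places containing $p$ and $\infty$, and let $G_\ell\supset I_\ell$ denote decomposition and inertia groups. Fix
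\[\bar\rho:G_{\Q,S}\to\GSp_4(\F),\]
and let $\nu$ be the Teichm\"uller lift of its similitude character. A \emph{flag} will always mean a full symplectic flag.

Let $f$ be a $p$-ordinary cuspidal Siegel eigenform of genus two, of level prime to $p$ and weight $k_1\geq k_2\geq3$, whose Galois representation $\rho_f$ is irreducible. Then $\rho_f(G_p)$ preserves a flag, and the graded characters restrict to $I_p$ as
\begin{equation}\label{eq:ord}
\epsilon^{k_1+k_2-3},\quad\epsilon^{k_1-1},\quad\epsilon^{k_2-2},\quad 1,
\end{equation}
starting with the line (see \cite[Theorem 2.2]{DP}). We say that $f$ \emph{belongs to} $(\bar\rho,\bar\chi)$ if its nebentypus has order prime to $p$, the representation $\rho_f$ lifts $\bar\rho$, and the graded characters lift the ordered quadruple $\bar\chi=(\bar\chi_1,\dots,\bar\chi_4)$. The twist $\rho_f^\circ=\rho_f\otimes\langle\epsilon\rangle^{-(k_1+k_2-3)/2}$ then has similitude $\nu$.

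\begin{setup}\label{setup}
We fix $\bar\chi$ and make two assumptions.
\begin{itemize}
\item[(\textsc{mod})] Some eigenform belongs to $(\bar\rho,\bar\chi)$.
\item[(\textsc{adeq})] The group $\bar\rho(G_{\Q(\zeta_p)})\subset\GL_4(\F)$ is absolutely irreducible and adequate in the sense of \cite{Th1}.
\end{itemize}
\end{setup}

\subsection{Deformation rings and Hida theory for $\GSp_4$}\label{ss:defs}
Deformations are taken with similitude $\nu$. Say that a complete local $\OO$-algebra has \emph{excess} $e$ if it can be written as $\OO\llbracket x_1,\dots,x_{r+e}\rrbracket/(f_1,\dots,f_r)$. A \emph{balanced type} $\cD$ consists, for each prime $\ell\in S\smallsetminus\{p\}$, of a non-zero conjugation-invariant quotient $R_\ell$ of the lifting ring of $\bar\rho|_{G_\ell}$ that has excess $10$. The unrestricted condition is balanced. So are the minimal conditions of \cite{DP} and, for $\nu$ unramified at $\ell$, the condition of preserving the conductor (Lemma \ref{lem:balanced}).

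Let $\Ru$ be the universal ring for deformations of type $\cD$, with no condition at $p$. The $G_p$-stable flags form a projective $\Ru$-scheme. Let $\cX$ be its open and closed part at whose closed points the graded characters are $\bar\chi$. Over $\cX$ there are graded characters $\chi_1,\dots,\chi_4$ of $G_p$. The \emph{ordinary deformation ring} is
\[R_\cD=\Ru[\chi_i(g): 1\le i\le4,\ g\in G_p]\subset\Gamma(\cX,\cO_\cX).\]
We do not discard torsion or nilpotents. Every deformation of type $\cD$ with a flag of type $\bar\chi$, Artinian or not, is a specialization of $R_\cD$. If the $\bar\chi_i$ are distinct, then $\cX=\Spec R_\cD$.

Choose $\gamma\in I_p$ with $\epsilon(\gamma)=1+p$. We make $R_\cD$ an algebra over $\Lambda=\OO\llbracket y_1,y_2\rrbracket$ by
\[1+y_1=(1+p)(\chi_2/\chi_4)(\gamma),\qquad 1+y_2=(1+p)^2(\chi_3/\chi_4)(\gamma).\]
Since $\chi_1\chi_4=\chi_2\chi_3=\nu$, each $\chi_i(\gamma)$ comes from $\Lambda$. Let $\kappa$ be the $\Lambda$-valued character of the cyclotomic $\Z_p$-extension with $\kappa(\gamma)=\chi_4(\gamma)^{-1}$. Twisting by $\kappa$ passes to the normalization of \cite{DP}, where $\chi_4$ is unramified and the similitude varies.

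Let $f$ run over the eigenforms belonging to $(\bar\rho,\bar\chi)$ with $k_1>k_2\geq4$ and with $\rho_f^\circ$ of type $\cD$. We let $\TT_\cD$ be the $\Lambda$-subalgebra of $\prod_f\overline\Z_p$ generated by $U_{p,1}$, $U_{p,2}$ and the $T_{\ell,i}$ for $\ell\notin S$. When these eigensystems are exactly those of some tame level, the vertical control theorem \cite[Theorem 2.5]{DP} identifies $\TT_\cD$ with the local component of the Hida--Pilloni Hecke algebra of that level. Proposition \ref{prop:levels} shows that this covers the algebra of \cite{DP} and an infinite family of paramodular levels.

The operators $T_{\ell,i}$ and $U_{p,i}$ are read off from characteristic polynomials of Frobenius and from $\chi_3,\chi_4$, and conversely. Moreover $\Ru$ is topologically generated by traces, because $\bar\rho$ is absolutely irreducible and $\mathfrak{sp}_4$ is a direct summand of $\mathfrak{gl}_4$. So there is a natural surjection $R_\cD\to\TT_\cD$.

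\subsection{Main results}

\begin{definition}
The pair $(\bar\rho,\bar\chi)$ is \emph{exceptional} if $\bar\chi_1=\bar\chi_3$ and $\dim\Hom_{G_p}(\bar\chi_1,\bar\rho)\geq2$.
\end{definition}

By \eqref{eq:ord}, this can happen only if $k_1\equiv1\pmod{p-1}$.

\begin{Theorem}\label{thm:one}
Assume Set-up \ref{setup}, and let $\cD$ be a balanced type.
\begin{enumerate}
\item The map $R_\cD\to\TT_\cD$ is an isomorphism.
\item Suppose that $(\bar\rho,\bar\chi)$ is not exceptional. Then $\TT_\cD$ is free of finite rank over $\Lambda$. It is a complete intersection if $\bar\rho|_{G_p}$ has a unique flag with graded characters $\bar\chi$, and otherwise it is not Gorenstein.
\end{enumerate}
\end{Theorem}

\begin{Corollary*}
Let $K$ be a real quadratic field in which $p=\fp_1\fp_2$ splits. Let $g_0$ be a nearly ordinary Hilbert cusp form over $K$ with weight $\kappa_1\geq\kappa_2\geq2$, $\kappa_1\equiv\kappa_2\pmod 2$, trivial nebentypus, any level prime to $p$, and residual representation $\bar\tau$. Suppose that $\bar\rho=\Ind_K^\Q\bar\tau$ is absolutely irreducible on $G_{\Q(\zeta_p)}$. If $p=5$, suppose that the projective image of $\bar\tau$ is not $\mathrm{PSL}_2(\F_5)$ or $\mathrm{PGL}_2(\F_5)$. Then $R_\cD\cong\TT_\cD$ for every balanced $\cD$. This ring is free over $\Lambda$, except possibly when $\bar\chi_1=\bar\chi_3$ and $\bar\tau$ splits locally at $\fp_2$.
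\end{Corollary*}

An \emph{arithmetic prime} of weight $(k_1,k_2)$ is the kernel of a map $\Lambda\to\overline\Q_p$ sending $1+y_i$ to $\zeta_i(1+p)^{k_i}$, where the $\zeta_i$ are $p$-power roots of unity.

\begin{Theorem}\label{thm:two}
Assume Set-up \ref{setup}, let $\cD$ be balanced, and let $\fq$ be an arithmetic prime of weight $k_1\geq k_2\geq3$. Every prime of $\TT_\cD$ above $\fq$ comes from a cuspidal Siegel eigenform of that weight, is \'etale over $\Lambda$, and lies on a unique Hida family. If $(\bar\rho,\bar\chi)$ is not exceptional, then $\TT_\cD/\fq\TT_\cD$ acts faithfully on these eigenforms. For every $p\geq7$ there are examples in which two Hida families pass through a cuspidal eigenform of weight $(2,2)$.
\end{Theorem}

It is natural to hope that $\TT_\cD$ is always free over $\Lambda$. The next theorem disproves this, already for stable Yoshida lifts.

\begin{Theorem}\label{thm:three}\mbox{}
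\begin{enumerate}
\item Assume Set-up \ref{setup}, and let $\cD$ be balanced. Suppose that $(\bar\rho,\bar\chi)$ is exceptional and $\bar\chi_1/\bar\chi_2\neq1,\omega^{\pm1}$. Let $\Rsc$ be the largest quotient of $\Ru$ over which $G_p$ acts on some rank two direct summand through a single character lifting $\bar\chi_1$. Then $\TT_\cD$ is free over $\Lambda$ if and only if $\Rsc$ is Cohen--Macaulay of dimension $2$.
\item Let $p\geq7$ be congruent to $3$ modulo $4$, and let $K$ be any real quadratic field in which $p$ splits. There is a form $g_0$ as in the Corollary such that, at the minimal paramodular level, $\TT_\cD[1/p]$ is not flat over $\Lambda[1/p]$.
\end{enumerate}
\end{Theorem}

\subsection{Comparison with earlier works}
The theorem of Deo and Palvannan follows the line of Genestier--Tilouine \cite{GeT} and Pilloni \cite{Pi}. The Corollary removes their hypotheses (\textsc{$p$-dist}), (\textsc{optimallevel}), (\textsc{squarefree}), (\textsc{cong}) and (\textsc{cong-ram}), and it replaces (\textsc{bigimage}) by irreducibility over $\Q(\zeta_p)$. It contains their main theorem, since (\textsc{cong-ram}) cannot hold for $p=5$. Theorem \ref{thm:one} also drops the requirement that $\bar\rho$ be induced. Their uniqueness theorem is for $k_1>k_2\gg0$.

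The modularity of regular ordinary lifts in characteristic zero is not new. It comes from unitary groups, through the work of Geraghty \cite{Ge}, Gee--Geraghty \cite{GG} and Thorne \cite{Th1}, and we use it as an input. Ordinary lifting theorems for $\GSp_4$ that reach weight two appear in \cite{BCGP1,Wh,BCGP2}, and an almost minimal $R=\mathbb T$ theorem for orthogonal groups appears in \cite{PW}. Our other input is Thorne's vanishing theorem for adjoint Selmer groups \cite{Th4}, which extends his work with Newton. Its use for the local geometry of Siegel eigenvarieties, as in the \'etaleness in Theorem \ref{thm:two}, is known; see \cite{MTW}. The contribution here is the integral structure, especially when the $\bar\chi_i$ are not distinct, together with the counterexample.

Several ideas are borrowed. Deducing flatness and reducedness from finiteness and a presentation goes back to B\"ockle \cite{Bo}; see also Allen \cite{Al}. For $\GL_2$, Snowden \cite{Sn} used vector bundles on $\PP^1$ and Grothendieck duality to show that non-distinguished ordinary local rings are Cohen--Macaulay and not Gorenstein. Our \S\ref{ss:coh} and \S\ref{ss:free} extend his method. Vilonen and Xue \cite{VX} studied related null-cones in characteristic zero and found that they are not normal in type $B_2$; Lemma \ref{lem:vanish} uses their technique. The coordinates in \S\ref{ss:p} follow Boston \cite{Bos}. The use of the Baker--Brumer theorem at an Artin point follows Bella\"iche--Dimitrov \cite{BD}.

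\subsection{The hypotheses that remain}
We do not remove (\textsc{adeq}). Beyond irreducibility over $\Q(\zeta_p)$, it enters only through Theorems \ref{thm:aut} and \ref{thm:fin}, and for $p\geq11$ it is equivalent to that irreducibility \cite{GHT}. For exceptional pairs with $\bar\chi_1/\bar\chi_2\in\{1,\omega^{\pm1}\}$ we prove $R=\mathbb T$ but give no criterion for freeness. The descent from $\GL_4$ to $\GSp_4$ uses Arthur's classification, in the form of \cite{GTa}.

\section{Siegel modular forms of genus two}

We state the results on automorphic forms that we use. Put $V=\OO^4$ and $\fg=\mathfrak{sp}(V)\cong\Sym^2V$.

\begin{theorem}\label{thm:aut}
Assume Set-up \ref{setup}. Let $\rho:G_{\Q,S}\to\GSp_4(\overline\Z_p)$ lift $\bar\rho$, with any similitude. Suppose that $\rho(G_p)$ preserves a flag whose graded characters agree with \eqref{eq:ord} on an open subgroup of $I_p$, for some $k_1\geq k_2\geq3$.
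\begin{enumerate}
\item The representation $\rho$ is attached to a cuspidal automorphic representation $\pi$ of $\GSp_4$ that is holomorphic of weight $(k_1,k_2)$. The local $L$-packets defined by $\rho$ are essentially tempered, and the finite components of $\pi$ may be chosen freely within them.
\item A class in $H^1(G_{\Q,S},\fg\otimes\overline\Q_p)$ is zero if the corresponding self-extension of $\rho$ is de Rham.
\end{enumerate}
\end{theorem}

Automorphy on $\GL_4$ is \cite[Theorem 9.1]{Th1}, with the correction in \cite[\S7]{Th3}; see \cite[\S2.4]{BLGGT} for totally real fields. Local-global compatibility and temperedness are in \cite{Ca}. The descent and the multiplicity formula are in \cite{GTa}, and the local packets are those of \cite{GaT}. By purity, the classes in (2) form the Bloch--Kato group $H^1_f$, which vanishes by \cite[Theorems A and 6.3]{Th4}. We also use that a representation of the above shape at $p$ is potentially semistable, also with coefficients in the dual numbers. It is crystalline if \eqref{eq:ord} holds on all of $I_p$ and $k_1>k_2\geq4$. See \cite{PR} and \cite[\S3.1]{GG}.

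\begin{theorem}[Thorne]\label{thm:fin}
Let $F/F^+$ be a CM extension, unramified at finite places and split at the finite places above $S$, with $\zeta_p\notin F$. Let $\Pi$ be an ordinary, regular algebraic, conjugate self-dual cuspidal representation of $\GL_4$ over $F$, unramified outside $S$ and with Iwahori-fixed vectors above $S$. Suppose that its residual representation is adequate on $G_{F(\zeta_p)}$, that this representation and $\omega$ are locally trivial above $S$, and that $[F_v:\Q_p]>7$ for $v\mid p$. Then the ring of polarized deformations that are unramified outside $S$, unipotently ramified away from $p$, and ordinary of variable weight at $p$ is finite over its Iwasawa algebra. A lift over a domain is ordinary in this sense if, at each $v\mid p$, it is triangular over some extension of the fraction field.
\end{theorem}

The finiteness is \cite[Corollary 8.7]{Th1}. The last assertion follows from the flatness and reducedness of the scheme of lifts with a flag \cite[\S3.3.2]{Th2}.

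\subsection{Stable Yoshida lifts}\label{ss:yoshida}
Let $K$ be real quadratic with $p=\fp_1\fp_2$. Let $\tau$ be attached to a nearly ordinary Hilbert cusp form over $K$ of regular weight or of parallel weight one. Normalize it by a twist so that $\det\tau=\nu|_{G_K}$, and suppose that $\Ind_K^\Q\bar\tau$ is absolutely irreducible. Then $\Ind_K^\Q\tau$ is symplectic with similitude $\nu$. It has a flag for which $(\chi_1,\chi_4)$ are the sub and quotient characters at $\fp_1$, and $(\chi_2,\chi_3)$ are those at $\fp_2$.

By Hida \cite{Hi}, and by Wiles \cite{Wi} in weight one, $\tau$ lies in a nearly ordinary family with the same determinant. The coefficient ring of this family is a domain finite and faithful over $\Lambda$, and its specializations of regular weight are classical. Suppose that $\bar\chi_4$ is unramified. Specialize at a weight $k_1>k_2\geq4$ in the class modulo $p-1$ determined by $\bar\chi$. This gives a Hilbert form of level prime to $p$ and weight $(k_1+k_2-2,\,k_1-k_2+2)$. Its stable Yoshida lift \cite[Theorem 8.6]{Ro} verifies (\textsc{mod}).

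\begin{proof}[Deduction of the Corollary]
We have just checked (\textsc{mod}). The subgroup of $\bar\rho(G_\Q)$ generated by $p$-elements lies in $\bar\rho(G_K)$, so its constituents have dimension at most $2$. By \cite[Corollary 1.4]{GHT}, adequacy can then fail only if $p=5$ and this subgroup acts on a constituent as $\SL_2(\F_5)$. We have excluded that case. Finally, $\nu$ is an odd power of $\omega$, so $\bar\chi_1\neq\bar\chi_4$ and $\bar\chi_2\neq\bar\chi_3$. Hence the pair is exceptional exactly when $\bar\chi_1=\bar\chi_3$ and $\bar\tau$ splits at $\fp_2$.
\end{proof}

\section{Shapes of local Galois representations}

We use the power series
\[\lambda(u)=\frac1{p-1}\sum_{\zeta\in\mu_{p-1}}\zeta^{-1}u^\zeta\ \in\ (u-1)+(u-1)^2\,\Z_p\llbracket u-1\rrbracket.\]
It has a compositional inverse, and $\lambda(u^\zeta)=\zeta\lambda(u)$ for $\zeta\in\mu_{p-1}$. In particular $\lambda(u^{-1})=-\lambda(u)$. So, over a complete local $\OO$-algebra, $\lambda$ is a conjugation-equivariant bijection from residually unipotent elements of $\Sp_4$ to residually nilpotent elements of $\fg$. The matrices $u$ and $\lambda(u)$ generate the same algebra.

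\subsection{The bad primes}

\begin{lemma}\label{lem:balanced}
Let $\ell\neq p$. Each of the following defines a ring $R_\ell$ of excess $10$.
\begin{enumerate}
\item No condition.
\item If $p\nmid\#\bar\rho(I_\ell)$: the map $\rho(I_\ell)\to\bar\rho(I_\ell)$ is bijective.
\item If $\bar\rho(I_\ell)$ is generated by a unipotent element of Jordan type $(2,2)$: we have $(\rho(\sigma)-1)^2=0$ for $\sigma\in I_\ell$.
\item If $\nu$ is unramified at $\ell$: the module of $I_\ell$-coinvariants of $\rho$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h^i=\dim H^i(G_\ell,\fg_\F)$. The lifting ring has $10-h^0+h^1$ generators and $h^2$ relations, and $h^0-h^1+h^2=0$. This proves (1). The same count for the group $G_\ell/\ker(\bar\rho|_{I_\ell})$, for which $h^1=h^0$ and $h^2=0$, proves (2).

For (3) and (4), let $I'$ be the kernel of $I_\ell\to\Z_p(1)$. Its order is prime to $p$, so a lift is the orthogonal sum of its $I'$-invariants $V'$ and a complement $V''$. Let $g'$ and $g''$ be the dimensions of their symplectic groups. Lifting the decomposition is a smooth problem of dimension $10-g'-g''$. There is no condition on $V''$, so it contributes excess $g''$, as in (1).

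On $V'$ we must choose $\phi$ and $\sigma$ with $\phi\sigma\phi^{-1}=\sigma^\ell$, where $\sigma$ lies in a formal subscheme $\mathcal U$ that is stable under conjugation and $\ell$-th powers. View $\lambda(\sigma)$ as a symmetric bilinear form. In case (4), $\mathcal U$ consists of the forms of constant rank. In case (3), it consists of the forms that come from a non-degenerate form on the quotient by a Lagrangian. In both cases $\mathcal U$ is formally smooth. So there are $g'+\dim\mathcal U$ variables and $\dim\mathcal U$ equations, and $V'$ contributes excess $g'$.
\end{proof}

\begin{proposition}\label{prop:levels}
Assume Set-up \ref{setup}, and consider eigenforms belonging to $(\bar\rho,\bar\chi)$.
\begin{enumerate}
\item Suppose that $\nu$ is a power of $\omega$. Let $\Sigma\subset S\smallsetminus\{p,\infty\}$, and let $\cD$ be unrestricted on $\Sigma$ and given by Lemma \ref{lem:balanced}(4) elsewhere. The eigensystems of type $\cD$ are those of paramodular level
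\[N(\bar\rho)\prod_{\ell\in\Sigma}\ell^{\dim\bar\rho^{I_\ell}},\]
where $N(\bar\rho)$ is the prime-to-$p$ Artin conductor.
\item Under the hypotheses of \cite{DP}, let $\cD$ be given by Lemma \ref{lem:balanced}(2) at primes ramified in $K$ and by (3) at primes dividing the level of $g_0$. Then $R_\cD$ and $\TT_\cD$ are the rings $R^{\min}$ and $\TT$ of \cite{DP}.
\end{enumerate}
\end{proposition}

We call the level in (1) with $\Sigma=\emptyset$ the minimal paramodular level.

\begin{proof}
(1) A lift $\rho$ over $\overline\Z_p$ has the same Swan conductor as $\bar\rho$. So its conductor exponent exceeds that of $\bar\rho$ by $\dim\bar\rho^{I_\ell}-\dim\rho^{I_\ell}$, which is zero exactly when the coinvariants are free. A tempered $L$-packet contains a representation with a paramodular vector of level $\ell^n$ if and only if $n$ is at least its conductor exponent \cite[\S7.5]{RS}, \cite{GaT}. Now apply Theorem \ref{thm:aut}(1).

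(2) Twisting by $\kappa$ identifies the two deformation problems. Forms of the level used in \cite{DP} have type $\cD$ by \cite[Theorem 3.1]{DP}. For the converse, the Yoshida lift of $g_0$ has that level. By Theorem \ref{thm:aut}(1), it suffices to show that the sum of the members of the local packet has the same restriction to $\GSp_4(\Z_\ell)$ for all tempered parameters of type $\cD$.

In case (2) of Lemma \ref{lem:balanced}, this sum is a principal series whose inducing character is determined on units by $\bar\rho$. In case (3), Frobenius acts by a similitude on the quadratic plane $V/\ker\lambda(\sigma)$, and $\bar\rho$ determines whether this similitude is proper. If it is proper, the sum is induced from an unramified twist of the Steinberg representation of the Klingen Levi subgroup. If not, the packet is an unramified twist of one fixed packet (type Va in \cite{RS}). In each case the restriction is independent of the parameter.
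\end{proof}

\subsection{A linear model at $p$}\label{ss:p}
Let $L_0/\Q_p$ be the field cut out by $\omega$ and the $\bar\chi_i$. Its Galois group $\Delta$ is abelian of order prime to $p$. Every lift of $\bar\rho|_{G_p}$ factors through $H\rtimes\Delta$, where $H$ is the maximal pro-$p$ quotient of $G_{L_0}$. We may assume that $\bar\rho(\Delta)$ is diagonal, and we let $\Delta$ act on $V$ by the Teichm\"uller lifts of the $\bar\chi_i$. Subscripts $1$ and $\omega$ will denote $\Delta$-eigenspaces.

Local class field theory and local duality give
\[H/H^p[H,H]\cong\F_p[\Delta]\oplus\F_p\oplus\F_p(\omega),\qquad H^2(H,\F_p)^\vee\cong\F_p(\omega).\]
For $\psi\in\{1,\omega\}$, the group $\Z_p(\psi)\rtimes\Delta$ has $p$-cohomological dimension one. Together with the Schur--Zassenhaus theorem, this shows that a $\psi$-eigenvector in an elementary abelian quotient of a pro-$p$ group with $\Delta$-action lifts to an element $u$ with ${}^\delta u=u^{\psi(\delta)}$. Hence $H$ is the quotient of the free pro-$p$ group $\Phi$ on generators ${}^\delta x$ (for $\delta\in\Delta$), $y$, $z$ by a single relation $r$, where
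\[{}^\delta y=y,\qquad{}^\delta z=z^{\omega(\delta)},\qquad{}^\delta r=r^{\omega(\delta)}.\]

Let $\MM$ be the affine space $\fg\oplus\fg_1\oplus\fg_\omega$ over $\OO$. A lift $\rho$ of $\bar\rho$ to $\Phi\rtimes\Delta$ with the given restriction to $\Delta$ is the same as a triple
\[(X,Y,Z)=(\lambda\rho(x),\lambda\rho(y),\lambda\rho(z))\in\MM\]
lifting the residual triple. Such lifts are therefore represented by a completed local ring $\sP_0$ of $\MM$. Put $\Omega=\lambda\rho(r)\in\fg_\omega\otimes\sP_0$. Lifts of $\bar\rho|_\Delta$ form a single smooth conjugacy class. So the lifting ring of $\bar\rho|_{G_p}$ is
\begin{equation}\label{eq:Rp}
R_p\cong(\sP_0/(\Omega))\llbracket t_1,\dots,t_{10-\rk\fg_1}\rrbracket.
\end{equation}
Counting $\Omega$ as $\rk\fg_\omega$ relations, this presentation has excess $20$.

Let $\cB$ be the flag variety of $\Sp_4$ over $\OO$, with tautological Borel subalgebra $\fb$ and nilradical $\fn$. Put $\cL=\det(\fg/\fb)$; this line bundle is very ample. Let $\cB_\chi\subset\cB$ consist of the $\Delta$-stable flags whose graded characters lift $\bar\chi$. It is smooth, with tangent bundle $\fg_1/\fb_1$. Let $\VV$ be the total space of $\fb\oplus\fb_1\oplus\fb_\omega$ over $\cB_\chi$. It classifies triples together with a flag that they preserve, and $\VV\to\MM$ is projective. We have
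\begin{equation}\label{eq:canonical}
\dim\VV-\dim\MM=-4-\rk(\fg_\omega/\fb_\omega),\qquad \det\Omega^1_{\VV/\OO}\cong\cL\otimes(\det\fb_\omega)^{-1}.
\end{equation}

Put $\widetilde A=\Gamma(\VV,\cO)$. Let $A\subset\widetilde A$ be the subalgebra generated by $\cO(\MM)$ and the \emph{diagonal entries}, that is, the eigenvalues of $X,Y,Z$ on the graded pieces of the flag. Both rings are finite over $\cO(\MM)$. The residual matrices are nilpotent, so there is a unique maximal ideal $\mathfrak m$ of $A$ above the residual triple.

\subsection{Cohomology of the model}\label{ss:coh}
We call the case in which all four $\bar\chi_i$ are equal the \emph{scalar case}. There $\cB_\chi=\cB$ and $\fg_\omega=0$. If the $\bar\chi_i$ are distinct, then $\cB_\chi$ is a point. Since $\bar\chi_1\bar\chi_4=\bar\chi_2\bar\chi_3$, the table below lists all other cases.

In the table, $W$ is the first $\Delta$-eigenspace of rank two in $V$, and $W'$ is the second if there is one. The $V_i$ are the eigenspaces of rank one. We write $\fl\subset W$ for the tautological line, $\fs_W$ for its stabilizer in $\mathfrak{sl}(W)$, and $\fz$ for the centre of $\mathfrak{gl}(W)$. Products are taken in $\Sym^2V=\fg$. The last column follows from $\fb=\mathrm{Fil}_1\cdot V+\mathrm{Fil}_2\cdot\mathrm{Fil}_3$.
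\[
\begin{array}{c|l|c|l}
&\text{coincidences}&\cB_\chi&\fb\\\hline
\text{(a)}&\bar\chi_1=\bar\chi_2,\ \bar\chi_3=\bar\chi_4&\PP(W)&\Sym^2W\oplus\fz\oplus\fs_W\\
\text{(b)}&\bar\chi_2=\bar\chi_3&\PP(W)&V_1V\oplus\fs_W\\
\text{(c)}&\bar\chi_1=\bar\chi_4&\PP(W)&V_2(V_2+V_3)\oplus\fl(V_2+V_3)\oplus\fs_W\\
\text{(d)}&\bar\chi_1=\bar\chi_4,\ \bar\chi_2=\bar\chi_3&\PP(W)\times\PP(W')&\fl W'\oplus\fs_W\oplus\fs_{W'}\\
\text{(e)}&\bar\chi_1=\bar\chi_3,\ \bar\chi_2=\bar\chi_4&\PP(W)&\fl W\oplus(\fl^\perp\cap W')^2\oplus\fz\oplus\fs_W
\end{array}
\]
We have $\fs_W\cong\fl W\cong\cO(-1)^{\oplus2}$ and $(\fl^\perp\cap W')^2\cong\cO(-2)$. So, outside the scalar case, $\fb^\vee$, $\fb_1^\vee$ and $\fb_\omega^\vee$ are sums of globally generated line bundles on a product of at most two projective lines.

\begin{lemma}\label{lem:vanish}
For $i>0$, $j\geq0$ and $m\in\{0,1\}$, we have $H^i(\VV,\wedge^j\fb_\omega^\vee\otimes\cL^m)=0$.
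\end{lemma}

\begin{proof}
Outside the scalar case, the direct image of this sheaf on $\cB_\chi$ is a sum of globally generated line bundles, and these are acyclic.

In the scalar case, $\VV\subset\cB\times\MM$ is the zero scheme of a regular section of $(\fg/\fb)^{\oplus2}$, whose dual is $\fn^{\oplus2}$. By the Koszul resolution it suffices to prove
\[H^i(\cB,\wedge^q(\fn^{\oplus2})\otimes\cL^m)=0\qquad(i>q).\]
We may work over $\F$. Since $\dim\cB_\F=4$, we may assume $q\leq3$.

Take the positive roots to be $(1,-1),(0,2),(1,1),(2,0)$, with half-sum $\varrho=(2,1)$. The weights of $\fn$ are the negative roots, and $\cL$ has weight $2\varrho$. We use the following facts \cite[II.4.5, II.5.4, II.5.5]{Ja}. Dominant weights have no higher cohomology. If $\mu+\varrho=(a,b)$ with $|a|+|b|\leq p$, then Bott's theorem holds for $\mu$. That is, the cohomology vanishes if one of $a,b,a\pm b$ is zero, and otherwise it lies in the degree equal to the number of these that are negative.

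\emph{The case $m=0$.} For the weights $\mu$ of $\fn$ and of $(\fg/\fn)\otimes\fn$, the values of $\mu+\varrho$ are
\[(2,1),\ (3,2);\qquad(1,2),\ (2,-1),\ (3,-2),\ (1,4),\ (2,3),\ (4,-1);\qquad(1,0),\ (0,1),\ (3,0),\ (0,3).\]
Since $p\geq5$, both bundles have no cohomology in degrees $\geq2$. The sequence
\[0\to\fn\otimes\fn\to\fg\otimes\fn\to(\fg/\fn)\otimes\fn\to0\]
then gives $H^i(\fn\otimes\fn)=0$ for $i\geq3$. As $\wedge^2\fn$ is a direct summand of $\fn\otimes\fn$, this settles $q\leq2$.

For $q=3$ it is enough to show $H^4(\wedge^2\fn\otimes\fn)=0$. By Serre duality this is equivalent to $H^0(\fn^\vee\otimes\wedge^2\fn)=0$. The weights of the latter bundle lie in the root lattice and have height at most $1$, so the only dominant one is $0$. Hence all composition factors of $H^0$ are trivial. If $H^0\ne0$, there is therefore an invariant section, that is, a non-zero map $\fn\to\wedge^2\fn$ equivariant for the Borel subgroup. Such a map kills the simple root spaces, for weight reasons. These generate $\fn$, a contradiction.

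\emph{The case $m=1$.} For $q\leq1$ all weights are dominant. For $q=2$ the non-dominant weights are $(3,-1)$, $(2,4)$, $(1,3)$, $(0,2)$ and $(4,-2)$. The first pairs to $-1$ with a simple coroot, so it has no cohomology. Each of the others pairs to $-2$ with a simple coroot $\alpha^\vee$ and becomes dominant after adding $\alpha$, so it has cohomology only in degree $1$. For $q=3$ every weight has first coordinate at least $-2$, whereas $H^4\neq0$ requires first coordinate at most $-4$.
\end{proof}

\begin{lemma}\label{lem:gen}\mbox{}
\begin{enumerate}
\item If $(\bar\rho,\bar\chi)$ is not exceptional, then $A_{\mathfrak m}=\widetilde A_{\mathfrak m}$.
\item In case (e), suppose that $\fg_\omega=0$. Then, as an $\cO(\MM)$-module, $\widetilde A/A$ is isomorphic to the coordinate ring $A_0$ of the subspace $(\Sym^2W\oplus\fz)\oplus\fz$ of $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
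Outside the scalar case, $\widetilde A$ is generated by the sections of $(\fb\oplus\fb_1\oplus\fb_\omega)^\vee$. This is because multiplication of sections of globally generated line bundles on $(\PP^1)^n$ is surjective. For each summand in the table other than $\fs_W$, $\fs_{W'}$ and $\fl W$, all these sections come from $\fg^\vee$. For $\fl W\subset\Sym^2W$ we have
\[H^0((\fl W)^\vee)=W^\vee\otimes W^\vee=(\Sym^2W)^\vee\oplus\OO t,\]
where $t(vw)=v\wedge w$ for $v\in\fl$ and $w\in W$. Up to a unit, $t^2$ is the discriminant on $\Sym^2W$. On $\fs_W$ the corresponding function is, up to a unit, the eigenvalue on $\fl$, which is a linear combination of diagonal entries. Hence $A=\widetilde A$ whenever $\bar\chi_1\neq\bar\chi_3$.

Now suppose that $\bar\chi_1=\bar\chi_3$ and that the $\bar\chi_1$-eigenspace of $G_p$ is a line. Let $\VV'$ be the scheme-theoretic image of $\VV$ in $\PP(V)\times\Spec A$, where the first coordinate is $\mathrm{Fil}_1$. We claim that $\Gamma(\VV',\cO)=\widetilde A$. In case (e) we have $\VV'=\VV$. In the scalar case, Zariski locally on $\PP(V)$, the scheme $\VV$ is the product of the base with the total space of two copies of the bundle in row (b). The previous paragraph then shows that the direct image of $\cO_\VV$ is $\cO_{\VV'}$, which proves the claim. The fibre of $\VV'$ over $\mathfrak m$ lies in the projective space of the $\bar\chi_1$-eigenspace, which is a reduced point. So the proper map $\VV'\to\Spec A$ is a closed immersion near $\mathfrak m$. This proves (1).

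For (2), write $\fb\oplus\fb_1=\fl W\oplus\fz^{\oplus2}\oplus\mathcal N$, where $\mathcal N^\vee$ is a sum of bundles $\cO(k)$ with $k\geq1$. Then $A$ is generated by $A_0$ and $H^0(\mathcal N^\vee)$, and $\widetilde A=A+At$. Twist the sequence
\[0\to\cO(-2)\to(\Sym^2W)^\vee\otimes\cO\to(\fl W)^\vee\to0\]
by $\cO(k)$. Since $H^1(\cO(k-2))=0$, we get $tH^0(\mathcal N^\vee)\subset A$. So $\widetilde A/A$ is killed by $H^0(\mathcal N^\vee)$ and is generated by $t$ over $A_0$. Suppose that $at\in A$ with $a\in A_0$. Restricting to the subbundle $\fl W\oplus\fz^{\oplus2}$ gives $at\in A_0$. The discriminant is not a square in the fraction field of $A_0$, so $a=0$.
\end{proof}

\section{Proving $R=\mathbb T$}

In this section we assume Set-up \ref{setup} and fix a balanced type $\cD$.

\subsection{Presentation and finiteness}

\begin{lemma}\label{lem:pres}
There is a power series ring $\sP$ over $\sP_0$, of relative dimension $n$ over $\OO$, such that
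\[\Ru=\sP/(\Omega,f_1,\dots,f_b),\qquad n-\rk\fg_\omega-b=6.\]
The map $\sP_0\to\Ru$ classifies the restriction to $G_p$ of a representative of the universal deformation.
\end{lemma}

\begin{proof}
Let $s$ be the number of primes in $S$. Adding an $\Sp_4$-framing at each of them gives a power series ring in $10s$ variables over $\Ru$. This ring has a presentation over $R_p\widehat\otimes\widehat\bigotimes_\ell R_\ell$ with $h^1$ generators and $h^2$ relations (Kisin's presentation; see \cite[\S4.1]{BG}). Here $h^i$ is the dimension of the $i$-th cohomology group of the mapping fibre of
\[C^\bullet(G_{\Q,S},\fg_\F)\to\bigoplus_{v\in S\smallsetminus\{\infty\}}C^\bullet(G_v,\fg_\F).\]
We have $h^0=0$. Also $h^3=\dim H^0(G_{\Q,S},\fg_\F(1))=0$, by irreducibility over $\Q(\zeta_p)$. Since $\nu$ is odd, the global Euler characteristic is $-6$. The local one at $p$ is $-10$, and the others vanish. Hence $h^2-h^1=4$. Insert \eqref{eq:Rp} and the presentations of the $R_\ell$, and set the framing variables to zero. The resulting excess is $20+10(s-1)-4-10s=6$.
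\end{proof}

\begin{lemma}\label{lem:finite}
The ring $R_\cD$ is finite over $\Lambda$.
\end{lemma}

\begin{proof}
The ring $R_\cD$ is local and finite over $\Ru$. It suffices to show that every quotient domain $B$ of $R_\cD/\mathfrak m_\Lambda R_\cD$ is a field.

Transfer the form in (\textsc{mod}) to $\GL_4$. Choose a soluble CM field $F$, linearly disjoint from the field cut out by $\bar\rho$ and $\zeta_p$, whose completions above $S$ are sufficiently large. Then the base change to $F$, twisted by a suitable character $\theta$, satisfies the hypotheses of Theorem \ref{thm:fin} (compare \cite[\S7]{GG}).

The representation $\rho_B|_{G_F}\otimes\bar\theta$ is a polarized deformation of its residual representation. Away from $p$, the eigenvalues of inertia are $p$-power roots of unity, so they equal $1$ in characteristic $p$. At $p$ the representation is triangular over an extension of the fraction field, because $\cX\to\Spec R_\cD$ is surjective. Its diagonal characters are unramified, because $\mathfrak m_\Lambda B=0$. By Theorem \ref{thm:fin}, the classifying map to $B$ factors through a finite ring. So $\rho_B$ has finite image, and its traces lie in $\F$. Thus $\Ru\to B$ has image $\F$, and $B$ is a field.
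\end{proof}

\subsection{A free overring}\label{ss:free}
Put $\cY=\VV\times_\MM\Spec\sP$ and $A_\sP=A\otimes_{\cO(\MM)}\sP$. The ring $A_\sP$ is local. Since $\sP$ is flat over $\cO(\MM)$, Lemmas \ref{lem:vanish} and \ref{lem:gen} pass to $\cY$.

The flag on $\cY$ is stable under $\Phi\rtimes\Delta$. The values of its graded characters $\chi_i$ generate $A_\sP$ over $\sP$. These characters kill $r$, because ${}^\delta r=r^{\omega(\delta)}$ and $\omega\neq1$. So they are characters of $G_p$, and $A_\sP$ is a $\Lambda$-algebra as in \S\ref{ss:defs}. Since $\Omega$ preserves the flag, $(\Omega,f_1,\dots,f_b)$ is a section of
\[\cE=\fb_\omega\oplus\cO_\cY^{\,b}.\]
Its zero scheme is $\cX$. Let $\cK$ be its Koszul complex, with $\wedge^j\cE^\vee$ in degree $-j$. We do not claim that $\cK$ is a resolution. Define
\[\widetilde R=\operatorname{coker}\bigl(\Gamma(\cY,\cE^\vee)\to\Gamma(\cY,\cO)\bigr),\]
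and let $R'\subset\widetilde R$ be the image of $A_\sP$. There are surjections $R'\to R_\cD\to\TT_\cD$.

\begin{proposition}\label{prop:free}
The ring $\widetilde R$ is non-zero and free of finite rank over $\Lambda$. Its dualizing module is the cokernel of $\Gamma(\cY,\cE^\vee\otimes\cL)\to\Gamma(\cY,\cL)$.
\end{proposition}

\begin{proof}
Put $C=R\Gamma(\cY,\cK)$ and $C'=R\Gamma(\cY,\cK\otimes\cL)$. By Lemma \ref{lem:vanish}, both are computed by taking global sections term by term. So both lie in degrees $\leq0$, and $H^0(C)=\widetilde R$. This ring is non-zero because $\cX$ is not empty.

Let $e=\rk\cE$. Then $\cK^\vee\cong\cK\otimes\det\cE\,[-e]$. By \eqref{eq:canonical} and Lemma \ref{lem:pres}, we have $\dim\VV-\dim\MM-e=2-n$. Grothendieck duality for $\cY\to\Spec\sP$ and \eqref{eq:canonical} therefore give
\begin{equation}\label{eq:dual}
R\Hom_\sP(C,\sP)\cong C'[2-n],
\end{equation}
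compatibly with the action of $\Gamma(\cY,\cO)$. It follows that the minimal free model of $C$ over the regular ring $\sP$ lies in degrees $[-(n-2),0]$.

The complex $\cK$ is exact outside $\cX$. So the cohomology of $C$ is supported on the image of $\cX$, which has dimension at most $3$ by Lemma \ref{lem:finite}. Its codimension in $\Spec\sP$ is thus at least $n-2$. By the acyclicity lemma, a complex of finite free modules in degrees $[-m,0]$ over a regular local ring, whose cohomology has codimension at least $m$, is a resolution of its $H^0$ (see \cite[Lemma 6.2]{CG}). Hence $\widetilde R$ has projective dimension at most $n-2$ over $\sP$, and so it has depth at least $3$.

Exactness of $\cK$ outside $\cX$ also shows that $\cX\to\Spec\widetilde R$ is surjective. So $R'\to R_\cD$ has nilpotent kernel. By Lemma \ref{lem:finite}, $R'$ and $\widetilde R$ are then finite over $\Lambda$. The depth of $\widetilde R$ is the same over $\sP$, $R'$ and $\Lambda$, so $\widetilde R$ is free over $\Lambda$. Its dualizing module is $\operatorname{Ext}^{n-2}_\sP(\widetilde R,\sP)$, which is $H^0(C')$ by \eqref{eq:dual}.
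\end{proof}

\begin{proposition}\label{prop:etale}
Let $\fq$ be an arithmetic prime of weight $k_1\geq k_2\geq3$. Then $R'_\fq=\widetilde R_\fq$, and this ring is finite \'etale over $\Lambda_\fq$. Its primes above $\fq$ come from cuspidal Siegel eigenforms of weight $(k_1,k_2)$.
\end{proposition}

\begin{proof}
The element $D=\prod_{i<j}(\chi_i(\gamma)-\chi_j(\gamma))$ of $\Lambda$ is not in $\fq$. Lift $\gamma$ to $\Phi\rtimes\Delta$. Where $D$ is invertible, the flag is given by $\mathrm{Fil}_i=\ker\prod_{j\leq i}(\rho(\gamma)-\chi_j(\gamma))$. So $\cY\to\Spec A_\sP$ is a proper monomorphism there, hence a closed immersion. It follows that $R'[1/D]=\widetilde R[1/D]$, and that the spectrum of this ring is $\cX[1/D]$.

After twisting by $\kappa$, a point of $\cX$ above $\fq$ satisfies the hypotheses of Theorem \ref{thm:aut}, so it is modular. A tangent vector to the fibre at this point gives a first-order deformation with a flag and with constant inertial characters. This deformation is de Rham, so it is trivial by Theorem \ref{thm:aut}(2). The formula above shows that the flag does not move either. So the tangent vector is zero, and the fibre is reduced. Now use Proposition \ref{prop:free}.
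\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Consider the arithmetic primes $\fq$ with $\zeta_1=\zeta_2=1$ and with weight $k_1>k_2\geq4$ in the class modulo $p-1$ determined by $\bar\chi$. Their intersection is zero. So the free module $\widetilde R$ embeds in the product of its fibres at these primes. By Proposition \ref{prop:etale} these fibres are reduced and their points are modular. After twisting by $\kappa$, the points satisfy \eqref{eq:ord} on all of $I_p$, so they are crystalline. They therefore come from ordinary eigenforms of level prime to $p$, and these are among the forms that define $\TT_\cD$. Hence $R'\to\TT_\cD$ is injective, and
\begin{equation}\label{eq:RT}
R'=R_\cD=\TT_\cD.
\end{equation}
This proves (1).

Now suppose that $(\bar\rho,\bar\chi)$ is not exceptional. Lemma \ref{lem:gen}(1) gives $R'=\widetilde R$, so $\TT_\cD$ is free over $\Lambda$.

Let $\cF$ be the fibre of $\cY$ over the closed point of $\Spec A_\sP$. It is the scheme of stable flags of $\bar\rho|_{G_p}$ with graded characters exactly $\bar\chi$, and it is contained in $\cX$. If the $\bar\chi_1$-eigenspace is a line $\fl$, then $\cF$ is the projective space of the $\bar\chi_2$-eigenspace of $\fl^\perp/\fl$. If the $\bar\chi_1$-eigenspace is larger, then we are in case (a), (c) or (d), the eigenspace is $W_\F$, and every line in it extends to a point of $\cF$. So $\cF$ is a reduced point if the flag is unique, and otherwise it has positive dimension.

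If $\cF$ is a reduced point, then $\cY\to\Spec A_\sP$ is a closed immersion, so $\cX=\Spec\widetilde R$. Let $d$ be the relative dimension of $\cB_\chi$. Inside the regular scheme $\cB_\chi\times\Spec\sP$, of dimension $d+n+1$, the scheme $\cX$ is locally defined by $4+d+\rk\fg_\omega+b=d+n-2$ equations. Since $\dim\cX=3$, it is a complete intersection.

Suppose instead that $\dim\cF>0$. By Proposition \ref{prop:free}, the restriction map $\Gamma(\cY,\cL)\to\Gamma(\cF,\cL)$ factors through the reduction of the dualizing module modulo the maximal ideal. Its image has dimension at least $2$, because $\cL$ is very ample on $\cB$. So the dualizing module is not cyclic, and $\TT_\cD$ is not Gorenstein. \qed

\section{Proof of Theorem \ref{thm:two}}

Classicality and \'etaleness follow from Proposition \ref{prop:etale} and \eqref{eq:RT}. The local ring of $\TT_\cD$ at a prime above $\fq$ is then regular, so it has a unique minimal prime. In the non-exceptional case, $\TT_\cD/\fq\TT_\cD$ is free over $\Lambda/\fq$. It therefore embeds in its generic fibre, which is the product of the coefficient fields of the eigenforms.

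For the last assertion let $p\geq7$. Let $\rho_E$ be the Tate module of an elliptic curve over $\Q$ with good ordinary reduction at $p$ and surjective mod $p$ representation. Choose a totally real dihedral field of degree $8$ in which $p$ splits completely. Its two-dimensional representation $\sigma$ can be written as $\Ind_{K_i}^\Q\xi_i$ for two distinct real quadratic fields $K_1,K_2$ and quadratic characters $\xi_i$. Then
\[\rho=\rho_E\otimes\sigma=\Ind_{K_i}^\Q(\rho_E|_{G_{K_i}}\otimes\xi_i)\qquad(i=1,2)\]
is attached to a cuspidal Yoshida lift of weight $(2,2)$, and the Corollary applies to it. Take $\cD$ unrestricted.

By \S\ref{ss:yoshida}, each of the two expressions gives a family dominating $\Spec\Lambda$, and hence an irreducible component $C_i$ of $\Spec R_\cD=\Spec\TT_\cD$. Since $\sigma(G_p)=1$, the two expressions give the same characters $\chi_j$ at $\rho$. So $C_1$ and $C_2$ pass through the same point.

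On $C_2$ the trace vanishes outside $G_{K_2}$. If $C_1=C_2$, then a specialization $\Ind_{K_1}^\Q\tau$ with $k_2\geq3$ is isomorphic to its twist by the quadratic character $\eta_{K_2}$ of $K_2$. So $\tau\otimes\eta_{K_2}$ is isomorphic to $\tau$ or to its conjugate. The first is impossible because the image of $\bar\tau$ contains $\SL_2(\F_p)$. The second is impossible because $\tau$ has different Hodge--Tate weights at the two primes above $p$. \qed

\section{Proof of Theorem \ref{thm:three}}

\subsection{The criterion}
Under the hypotheses of part (1), we are in case (e) and $\fg_\omega=0$. So $\widetilde R=\widetilde A\otimes_{\cO(\MM)}\Ru$. The rank two summand in the definition of $\Rsc$ must be the $\Delta$-eigenspace $W$. The elements of $\fg$ that act on $W$ by scalars form the subspace $\fz\oplus\fu$, where $\fu=\Sym^2W$. Hence $\Rsc=A_0\otimes_{\cO(\MM)}\Ru$. Lemma \ref{lem:gen}(2) and \eqref{eq:RT} give an exact sequence
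\begin{equation}\label{eq:seq}
0\to\TT_\cD\to\widetilde R\to\Rsc\to0.
\end{equation}
The last term is non-zero because the pair is exceptional. It is $\Lambda$-torsion by Proposition \ref{prop:etale}, so it has dimension at most $2$. Since $\widetilde R$ is free, $\TT_\cD$ is free if and only if $\Rsc$ has depth at least $2$. This proves part (1).

Suppose moreover that $\Spec\Rsc[1/p]$ has an isolated point. Then $\widetilde R/\TT_\cD$ has an associated prime in $\Lambda$ that has height two and does not contain $p$. By \eqref{eq:seq}, $\TT_\cD$ has depth one at that prime, so it is not flat there. To prove part (2), we construct such a point from an Artin representation.

\subsection{An Artin point}
Let $p$ and $K$ be as in part (2). Let $\eta=\omega^{(p-1)/2}$, the character of $\Q(\sqrt{-p})$. Put $s=\sqrt{1-p}$. Let $\tau_0$ be induced from the quadratic character of $\Q(s)$ attached to a square root of $2s(1+s)$. The element $2s(1+s)$ has norm $4p(p-1)$. So $\tau_0$ has dihedral image of order $8$ and determinant $\eta$. It is also induced from a quadratic character $\psi$ of $K_2=\Q(\sqrt{p(p-1)})$. The prime $p$ splits in $\Q(s)$, and $2s(1+s)$ is a square at the place where $s\equiv1$. Hence $\tau_0|_{G_p}=1\oplus\eta$.

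Let $L=KK_2$, and let $K_1$ be its third quadratic subfield. The field $L$ is totally real, and its completions above $p$ are $\Q_p(\sqrt{-p})$. Choose a ring class character $\theta_i$ of $K_i$ of order $3$, unramified at $p$. One exists with conductor dividing a product of two split primes congruent to $1$ modulo $3$. It is locally trivial at the prime above $p$, because that prime is fixed by conjugation. Put
\[\tau=\Ind_L^K(\theta_1\theta_2\psi),\qquad\rho=\Ind_K^\Q\tau.\]
The group $\mathrm{Gal}(L/K)$ inverts $\theta_1\theta_2$. So $\det\tau=\det\tau_0|_{G_K}=\eta|_{G_K}$, and $\rho$ is symplectic with similitude $\nu=\eta$. Locally at $\fp_1$ and $\fp_2$ we have $\tau=1\oplus\eta$. We take $\bar\chi=(\eta,1,\eta,1)$.

Let $U$ be the five-dimensional orthogonal representation attached to $\rho$, so that $\wedge^2\rho\otimes\eta^{-1}=1\oplus U$ and $\fg=\wedge^2U$. Restricting to $G_L$ gives an orthogonal decomposition $U=U_0\oplus U_1\oplus U_2$ with
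\[U_0|_{G_L}=1,\qquad U_1|_{G_L}=\theta_1\oplus\theta_1^{-1},\qquad U_2|_{G_L}=\eta\theta_2\oplus\eta\theta_2^{-1}.\]
For $i=1,2$, the two isotropic lines of $U_i$ are exchanged exactly by the elements outside $G_{K_i}$. So $\det U_i=\eta_{K_i}$ and $U_0=\eta_K$. Thus
\begin{equation}\label{eq:decomp}
\fg=\eta_{K_1}\oplus\eta_{K_2}\oplus(U_0\otimes U_1)\oplus(U_0\otimes U_2)\oplus(U_1\otimes U_2).
\end{equation}
Each summand is irreducible, since its restriction to $G_L$ consists of distinct characters that are permuted transitively. Complex conjugation acts trivially on the first three summands.

The only non-trivial characters in $\operatorname{End}(\rho)=1\oplus U\oplus\fg$ are those of real quadratic fields, and none of these fields lies in $\Q(\zeta_p)$. So $\rho$ is irreducible on $G_{\Q(\zeta_p)}$. Its image has order prime to $p$, so the same holds for $\bar\rho$, and (\textsc{adeq}) follows.

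The representation $\tau$ is totally odd and dihedral, so it comes from a Hilbert cusp form of weight one. With the ordering given by $\bar\chi$, it becomes ordinary after a quadratic twist. By \S\ref{ss:yoshida}, there is a form $g_0$ of regular weight, level prime to $p$ and trivial nebentypus that gives rise to $(\bar\rho,\bar\chi)$.

The pair $(\bar\rho,\bar\chi)$ is exceptional, and $\bar\chi_1/\bar\chi_2=\eta\neq1,\omega^{\pm1}$. Since its image has order prime to $p$, the lift $\rho$ satisfies Lemma \ref{lem:balanced}(4) at every $\ell\ne p$. So $\rho$ is a point of $\Spec\Rsc[1/p]$ at the minimal paramodular level. The next lemma says that the tangent space at this point is zero, which finishes the proof of Theorem \ref{thm:three}.

\begin{lemma}
Let $c\in H^1(G_{\Q,S},\fg\otimes\overline\Q_p)$. If the restriction of $c$ to $G_p$ is represented by a cocycle with values in $\fz\oplus\fu$, then $c=0$.
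\end{lemma}

\begin{proof}
Let $N$ be the field cut out by $\rho$, let $\mathcal G=\mathrm{Gal}(N/\Q)$, and let $w$ be the chosen place above $p$. The decomposition group of $w$ is generated by an involution $\iota$. It acts trivially on $U_0$ and as a reflection on $U_1$ and $U_2$. Choose orthonormal bases $e_0$ of $U_0$ and $e_i,f_i$ of $U_i$, defined over $\overline\Q$, with $\iota e_i=e_i$ and $\iota f_i=-f_i$. The Siegel Levi subalgebra is the centralizer of $\iota$. So, for a suitable choice of $\sqrt{-1}$,
\[\fz=\langle f_1\wedge f_2\rangle,\qquad\fu=(f_1+\sqrt{-1}f_2)\wedge\langle e_0,e_1,e_2\rangle.\]

View $c$ as a $\mathcal G$-equivariant homomorphism on the id\`ele class group of $N$. It is unramified away from $p$. Let $\log$ be the logarithm at $w$, with $\log p=0$. The component of $c$ at $w$ has the form
\[a\mapsto\log(a)\,v+\log(\iota a)\,\iota v+\ord_w(a)\,v',\qquad v\in\fz\oplus\fu,\quad v'\in(\fz\oplus\fu)^{\iota}=\fz.\]
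Global reciprocity gives, for every $p$-unit $a$ of $N$,
\begin{equation}\label{eq:rec}
\sum_{g\in\mathcal G}\log(g^{-1}a)\,gv+\sum_{g\in\mathcal G/\langle\iota\rangle}\ord_w(g^{-1}a)\,gv'=0.
\end{equation}

Let $M$ be a summand in \eqref{eq:decomp}, and let $m\in M$ and $\phi\in M^\vee$ be defined over $\overline\Q$. Put $\Theta_{m,\phi}=\sum_g\phi(gm)g^{-1}\in\overline\Q[\mathcal G]$. By Schur orthogonality, $\Theta_{m,\phi}$ acts on $M$ as a non-zero multiple of $u\mapsto\phi(u)m$, and it kills all other irreducible representations. By the Baker--Brumer theorem \cite{Br}, the kernel of $\log$ on $\cO_N[1/p]^\times\otimes\overline\Q$ is the line spanned by $p$. Since $M$ is non-trivial, it follows that
\begin{equation}\label{eq:BB}
\log(\Theta_{m,\phi}\,a)=0\quad\Longrightarrow\quad\Theta_{m,\phi}\,a=0.
\end{equation}

Write $v=x\,f_1\wedge f_2+(f_1+\sqrt{-1}f_2)\wedge(x_0e_0+x_1e_1+x_2e_2)$. Its projections to the first three summands of \eqref{eq:decomp} are
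\[x_1\,f_1\wedge e_1,\qquad \sqrt{-1}\,x_2\,f_2\wedge e_2,\qquad x_0\,f_1\wedge e_0.\]
Suppose that one of them is non-zero. It is then a non-zero multiple of an algebraic vector $m$ in its summand $M$. By \eqref{eq:rec} and \eqref{eq:BB}, every $\Theta_{m,\phi}$ kills all units of $N$. But $M$ is non-trivial and even, so it occurs in $\cO_N^\times\otimes\overline\Q$ by Dirichlet's theorem. This is a contradiction. Hence $x_0=x_1=x_2=0$.

Now take $M=U_1\otimes U_2$ and $m=f_1\wedge f_2$, and let $\phi$ be the coefficient of $e_1\wedge e_2$. Let $a$ generate a positive power of $w$. The second sum in \eqref{eq:rec} is then a multiple of $v'$, which $\phi$ kills. If $x\neq0$, then \eqref{eq:BB} gives $\Theta_{m,\phi}\,a=0$. Taking divisors, $\Theta_{m,\phi}$ kills the generator $w$ of $\overline\Q[\mathcal G/\langle\iota\rangle]$. It therefore kills every $\iota$-fixed vector in every representation of $\mathcal G$. But $e_1\wedge e_2$ is fixed by $\iota$ and is sent to a non-zero multiple of $m$. Hence $x=0$.

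Thus $v=0$, and $c$ is everywhere unramified. The class group of $N$ is finite, so $c=0$.
\end{proof}

\end{document}
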